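\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\sym}{^{\mathrm{sym}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Norm}[1]{\mathopen{|\mkern-1.5mu|\mkern-1.5mu|}#1\mathclose{|\mkern-1.5mu|\mkern-1.5mu|}}
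\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\bmo}{bmo}

\begin{document}

\title[The exact order of the homogenization error]
{The exact order of the homogenization error\\ for arbitrary elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal A=-\operatorname{div}A\nabla$ be an elliptic system on $\mathbb R^d$ with bounded measurable coefficients, and let $\mathcal A^0$ be one with Lipschitz coefficients. We assume neither periodicity nor separation of scales. We find, up to a constant factor, the norm of $(\mathcal A+1)^{-1}-(\mathcal A^0+1)^{-1}$ on $L_p$ in terms of the solutions of the cell problems, and we give a necessary and sufficient condition for the approximation with corrector in $W_p^1$. For coefficients $A(x/\varepsilon)$ with arbitrary $A$, this describes all media that homogenize at the rate $\varepsilon^s$, $0<s<2$. In particular, the Birman--Suslina estimate of order $\varepsilon$ holds if and only if the cell solutions belong to $\operatorname{BMO}$ on large scales and the averages of the symmetrized flux error on the scale $r$ are $O(r^{-1})$. A rate with $s\le1$ does not depend on $p$ and carries over to the Dirichlet problem, with a logarithmic loss at $s=1$ that cannot be removed.
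\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a bounded, uniformly elliptic function on $\R^d$, and consider the operator $\cA^\eps=-\Div A(x/\eps)\nabla$. If $A$ is periodic, then there is an effective operator $\cA^0$ with constant coefficients such that
\begin{equation}\label{intro:BS}
\norm{(\cA^\eps+1)^{-1}-(\cA^0+1)^{-1}}_{L_2\to L_2}\le C\eps .
\end{equation}
This is the theorem of Birman and Suslina \cite{BSu03}. Once a corrector is added, the same rate holds from $L_2$ to $H^1$. Such operator error estimates have since been proved for problems on domains \cite{Gri06}, \cite{Su13} (see also the survey \cite{ZhP16}) and for many other classes of coefficients. Our starting point is the paper of Senik \cite{Se20}, which treats locally periodic coefficients $A(x,x/\eps)$ in $L_p$. Its sequel \cite{Se26} allows piecewise uniformly continuous dependence on the slow variable.

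Each of these results starts from some structure in the coefficients and derives an upper bound. One would like to know what property of the medium is really responsible for an estimate like \eqref{intro:BS} and, more generally, how large the error is for a medium with no structure at all. In this paper we answer both questions in the whole space.

Let $\cA=-\Div A\nabla$ be a matrix operator, not necessarily self-adjoint, with $A\in L_\infty$. We require only that its resolvent obey the natural bound from $W_p^{-1}$ to $W_p^1$, which holds for coercive operators when $p$ is close to $2$. Let $\cA^0=-\Div A^0\nabla$ be a coercive operator with Lipschitz coefficients, and set
\[
\cE=(\cA+1)^{-1}-(\cA^0+1)^{-1}.
\]
The role of the cell problem is played by the equation
\[
(\cA+1)N=\Div(A-A^0)\quad\text{in }\R^d,
\]
which is always solvable. Let $G=A(I+\nabla N)-A^0$ be the flux error, $G\sym$ its part symmetric in the two spatial indices, and $N^+$ the solution of the adjoint problem. Let $\av{F}_{p,r}$ be the largest $L_p$-mean of $F$ over a ball of radius $r$, let $\Pi_r$ be a smooth cutoff to frequencies below $1/r$, and let $p^+$ be the exponent conjugate to $p$. We put
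\begin{equation}\label{def:beta}
\begin{gathered}
\omega_p(h)=\sup_{h\le r\le1}\Bigl(r\av{N}_{p,r}+r\av{N^+}_{p^+,r}
+\norm{(1-\Delta)^{-1}\Pi_rG\sym}_{\bmo}\Bigr),\\
\beta_p=\inf_{0<h\le1}\bigl(h^2+\omega_p(h)\bigr).
\end{gathered}
\end{equation}
Our main result, Theorem~\ref{thm:Lp}, is the two-sided estimate
\begin{equation}\label{intro:main}
\norm{\cE}_{L_p\to L_p}\asymp\beta_p+\norm{\cK_h+(\cK_h^+)^*}_{L_p\to L_p},
\end{equation}
where $\cK_h=N\nabla\Pi_h(\cA^0+1)^{-1}$ is the usual smoothed corrector and $h\asymp\beta_p^{1/2}$. The last term in \eqref{intro:main} exceeds $\beta_p$ at most by a logarithmic factor, and sometimes it does. It is not needed if one works in an open range of exponents:
\begin{equation}\label{intro:open}
\beta_p\lesssim\norm{\cE}_{L_p\to L_p}\lesssim\beta_{q_0}+\beta_{q_1},\qquad q_0<p<q_1 .
\end{equation}
Theorem~\ref{thm:W} gives the corresponding criterion for the approximation in $W_p^1$.

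For coefficients $A(x/\eps)$ with arbitrary $A$, we deduce a converse of the Birman--Suslina theorem (Theorem~\ref{thm:dil}). The estimate \eqref{intro:BS} holds \emph{if and only if} the equation $\Div A(I+\nabla\Lambda)=0$ and its adjoint have solutions with bounded mean oscillation over large balls, and
\[
\norm{\Pi_r(A(I+\nabla\Lambda)-A^0)\sym}_{L_\infty}=O(r^{-1}).
\]
There is a similar criterion for each rate $\eps^s$ with $0<s<2$. The introduction of \cite{Se20} asks how operator estimates depend on the exponent and on the domain, and we can now address this without any structure. A rate $\eps^s$ with $s\le1$ for one exponent implies the same rate for all exponents for which the resolvent is uniformly bounded. It also implies the rate $\eps^s$ for the Dirichlet problem on a $C^{1,1}$ domain if $s<1$, and the rate $\eps\lvert\ln\eps\rvert$ if $s=1$ (Theorem~\ref{thm:dom}). The logarithm cannot be dropped.

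Upper bounds that use only the growth of the cell solution and of a vector potential for the flux are well known; see Gloria, Neukamm and Otto \cite{GNO20}, as well as \cite{BGO15} and \cite{BJL18}. The cell problem with a zero-order term is a standard tool for almost periodic and random media; see, e.g., \cite{She15}. These sufficient conditions are not necessary even for layered media (Section~\ref{ss:layer}). In the other direction, an algebraic rate of homogenization is known to yield cell solutions of algebraically sublinear growth \cite[Chapter~3]{AKM19}, and for $s<1$ Theorem~\ref{thm:dil} is close to that circle of ideas. Borisov \cite{B22} asked which conditions on arbitrarily perturbed coefficients ensure norm resolvent convergence. He answered this, in terms of multipliers, for perturbations of the lower-order coefficients, which are regular in the sense of perturbation theory. For perturbations of the leading coefficients we know of no earlier general upper and lower bounds that match.

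Our proof tests $\cE(\cA^0+1)$ on polynomials of degree at most two, in the spirit of the $T(1)$ theorem \cite{DJ84}. The main point is that any pair $\cA$, $\cA^0$ has a length of its own, $h=\norm{\cE}^{1/2}$, which takes the place of the period. Below this length the roughness of $A$ is handled by Caccioppoli's inequality alone. Above it, we expand the resolvent and its adjoint simultaneously and arrive at an analog of the three-term corrector of \cite{BSu05}. An identity of Wronskian type shows that the third term has a div-curl structure. We estimate it by means of the Hodge decomposition and \cite{CLMS93}, a method we take from the work of Maz'ya and Verbitsky on form boundedness \cite{MV06}. The lower bound uses an iteration over scales, which goes back to \cite{AL87}, and oscillating test functions \cite{MT97}.

We point out two limitations. The effective coefficients have to be Lipschitz, so the results of \cite{Se26} are not covered. On a domain we obtain only upper bounds, although they are the best possible in terms of the error in the whole space.

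\section{Notation}

Functions take values in $\C^n$ or $\C^{n\times n}$, or are finite arrays of such functions. Repeated spatial indices are summed from $1$ to $d$, and $\pd_{kl}=\pd_k\pd_l$. For an array $G=\{G_{kl}\}$ we set $G\sym_{kl}=(G_{kl}+G_{lk})/2$. The norms on $L_p(\Sigma)$ and $W_p^m(\Sigma)$ are $\norm{\cdot}_{p,\Sigma}$ and $\norm{\cdot}_{m,p,\Sigma}$, and $(\cdot,\cdot)_\Sigma$ is the $L_2$-pairing. We omit $\Sigma$ if it is $\R^d$. For an operator, $\norm{\cdot}_p$ is the norm on $L_p$.

With suprema over all balls $B$ of radius $t$, we define
\begin{gather*}
\av{F}_{p,t}=\sup_B|B|^{-1/p}\norm{F}_{p,B},\qquad
\osc_p(F;t)=\sup_B\inf_{c}|B|^{-1/p}\norm{F-c}_{p,B},\\
[F]_{p,h}=\sup_{h\le r\le1}r\av{F}_{p,r}.
\end{gather*}
If $r\le t$, then
\begin{equation}\label{eq:radii}
\av{F}_{p,t}\lesssim\av{F}_{p,r}\le(t/r)^d\av{F}_{p,t},\qquad
\osc_p(F;r)\le(t/r)^d\osc_p(F;t).
\end{equation}
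The embedding $W_p^d\subset L_\infty$ on cubes of side $h$ gives
\begin{equation}\label{eq:prod}
\norm{FU}_p\lesssim\av{F}_{p,h}\sum_{j=0}^dh^j\norm{\nabla^jU}_p .
\end{equation}

The space $\bmo$ has the norm $\av{b}_{1,1}+\sup_{r\le1}\osc_1(b;r)$. We write $\cJ=(1-\Delta)^{-1}$ and $\Norm{F}_{-m}=\norm{\cJ^{m/2}F}_{\bmo}$. Fourier multipliers with symbols in $S^0_{1,0}$ are bounded on $\bmo$, see \cite{Gol79}. Hence
\[
\Norm{\nabla F}_{-m-1}+\Norm{F}_{-m-1}\lesssim\Norm{F}_{-m},\qquad \Norm{F}_0\lesssim\norm{F}_\infty,
\]
and we use these bounds freely.

We call a linear operator $\cL$ \emph{$t$-local with bound $\varkappa$} (in $L_p$) if, for some fixed $c>0$,
\[
\norm{\cL f}_{p,B_t(x)}\lesssim\varkappa e^{-c|x-y|/t}\norm{f}_p
\quad\text{whenever $f$ is supported in }B_t(y).
\]
If no bound is mentioned, then $\varkappa=1$. Such an operator extends by summation to functions of polynomial growth, that is, to those $w$ for which $\norm{w}_{p,B_R(0)}$ is bounded by a power of $R$ for large $R$. Moreover,
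\begin{equation}\label{eq:local}
\av{\cL w}_{p,t}\lesssim\varkappa\av{w}_{p,t},\qquad\text{and}\qquad
\av{\cL w}_{p,t}\lesssim\varkappa\osc_p(w;t)\quad\text{if }\cL1=0 .
\end{equation}
For the second bound, subtract from $w$ its mean over $B_t(x)$ and note that the $L_p$-mean of the difference over $B_t(y)$ is $\lesssim(1+|x-y|/t)\osc_p(w;t)$.

Unless stated otherwise, the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$, $n$, the exponents, $\norm{A}_\infty$, the $C^{0,1}$-norm of $A^0$, the constants in \eqref{hyp:A} and \eqref{hyp:A0} and the constant $M$ where one appears. We write $a\wedge b=\min\{a,b\}$.

\section{Original operator}

Let $A=\{A_{kl}\}$ with $A_{kl}\in L_\infty(\R^d)^{n\times n}$, and let $\cA=-\pd_kA_{kl}\pd_l$. We say that $p\in(1,\infty)$ is \emph{admissible} if, for all $t\in(0,1]$ and $F,f\in L_p$, the equation
\begin{equation}\label{eq:basic}
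(\cA+t^{-2})u=\Div F+f
\end{equation}
has a unique solution in $W_p^1$, and uniformly in $t$
\begin{equation}\label{hyp:A}
\norm{\nabla u}_p+t^{-1}\norm{u}_p\lesssim\norm{F}_p+t\norm{f}_p .
\end{equation}
This is a scale-invariant form of the basic hypothesis of \cite{Se20}, and it is our only assumption on $A$. From now on, $p$ is admissible.

The adjoint $\cA^+$ has the coefficients $A^+_{kl}=A_{lk}^*$, and $p^+$ is admissible for it. We mark with ``$+$'' the objects built from the adjoint operators. Each statement below has a counterpart for them, with $p^+$ in place of $p$.

\begin{rem}
If $\operatorname{Re}(A\nabla u,\nabla u)+\frac12\norm{u}_2^2\ge c\norm{\nabla u}_2^2$ on $H^1$ with $c>0$, then $p=2$ is admissible by the Lax--Milgram lemma. So are all $p$ close to $2$, by rescaling and Shneiberg's theorem \cite{Shn74}.
\end{rem}

If $u$ satisfies \eqref{eq:basic} and $\zeta$ is a scalar Lipschitz function, then
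\begin{equation}\label{eq:cut}
(\cA+t^{-2})(\zeta u)=\Div\bigl(\zeta F-A(\nabla\zeta\otimes u)\bigr)+\zeta f-\nabla\zeta\cdot(F+A\nabla u).
\end{equation}
This has two standard consequences.

\begin{lem}\label{lem:Cacc}
Let $B$ be a ball of radius $r\le1$. If $w\in W_p^1(2B)$ and $\cA w=\Div F+f$ in $2B$, then
\[
\norm{\nabla w}_{p,B}\lesssim r^{-1}\norm{w}_{p,2B}+\norm{F}_{p,2B}+r\norm{f}_{p,2B}.
\]
\end{lem}

\begin{proof}
Let $r\le\rho<\rho'\le2r$, and let $\zeta$ be a cutoff between the concentric balls $B_\rho$ and $B_{\rho'}$. We apply \eqref{hyp:A} to \eqref{eq:cut} with $t=c(\rho'-\rho)$ and with $f+t^{-2}w$ in place of $f$. For small $c$ this gives
\[
\norm{\nabla w}_{p,B_\rho}\le\tfrac12\norm{\nabla w}_{p,B_{\rho'}}
+C\bigl((\rho'-\rho)^{-1}\norm{w}_{p,2B}+\norm{F}_{p,2B}+r\norm{f}_{p,2B}\bigr).
\]
The first term on the right is removed by iteration, see \cite[Chapter~V, Lemma~3.1]{Gia83}.
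\end{proof}

\begin{lem}\label{lem:decay}
For $t\in(0,1]$, the map $(F,tf)\mapsto(\nabla u,t^{-1}u)$ defined by \eqref{eq:basic} is $t$-local. If $F$ and $f$ have polynomial growth, then \eqref{eq:basic} has exactly one solution such that $u$ and $\nabla u$ have polynomial growth.
\end{lem}

\begin{proof}
Suppose that $|\nabla\zeta|\le c\zeta/t$ and $\zeta u\in W_p^1$. If $c$ is small, then \eqref{hyp:A} and \eqref{eq:cut} yield, after absorption,
\[
\norm{\zeta\nabla u}_p+t^{-1}\norm{\zeta u}_p\lesssim\norm{\zeta F}_p+t\norm{\zeta f}_p .
\]
Taking $\zeta(x)=\exp(c(|x-y|\wedge k)/t)$ and letting $k\to\infty$, we obtain locality, and hence existence. Taking $\zeta(x)=\exp(-c|x|/t)$, we obtain uniqueness.
\end{proof}

In particular, $\cP_t=(1+t^2\cA)^{-1}$ and $t\nabla\cP_t$ are $t$-local, and $\cP_t1=1$. Uniqueness also shows that the solution operators for different admissible exponents agree. By interpolation and duality, the admissible exponents therefore form an interval.

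\section{Effective operator}

Let $\cA^0=-\pd_kA^0_{kl}\pd_l$, where $A^0$ is bounded and Lipschitz and, for some $c>0$,
\begin{equation}\label{hyp:A0}
\operatorname{Re}(A^0\nabla u,\nabla u)+\tfrac12\norm{u}_2^2\ge c\norm{\nabla u}_2^2,\qquad u\in H^1 .
\end{equation}
No relation between $A$ and $A^0$ is assumed. Put $\cP_t^0=(1+t^2\cA^0)^{-1}$. Lemma~\ref{lem:decay} with $p=2$, the interior $L_q$-estimates for elliptic systems \cite{ADN64} and duality show that every $q\in(1,\infty)$ is admissible for $\cA^0$ and that the operators $t^j\nabla^j\cP_t^0$, $0\le j\le2$, are $t$-local in $L_q$. Using the Sobolev embedding repeatedly and arguing as for \eqref{eq:local}, we get
\begin{equation}\label{eq:smooth}
\norm{(\cP_t^0)^{d+1}w}_\infty\lesssim\av{w}_{p,t},\qquad
t\norm{\nabla(\cP_t^0)^{d+1}w}_\infty\lesssim\osc_p(w;t).
\end{equation}

We write $\cR=\cP_1$, $\cR^0=\cP^0_1$, $\cE_t=\cP_t-\cP_t^0$ and $\cE=\cE_1$. The operator
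\[
\cT=\cE(\cA^0+1)=\cR\Div(A-A^0)\nabla
\]
satisfies
\begin{equation}\label{eq:T}
\norm{\cT u}_{1,p}\lesssim\norm{u}_{1,p},\qquad\norm{\cT u}_p\lesssim\norm{\cE}_p\norm{u}_{2,p}.
\end{equation}
The next lemma says that the smallness of $\cE_t$ and its decay off the diagonal can be used together, with no loss.

\begin{lem}\label{lem:Et}
For $t\in(0,1]$, the operator $\cE_t$ is $t$-local with bound $\norm{\cE_t}_p$. Moreover, $\cE_t1=0$ and $\norm{\cE_t}_p\lesssim t^{-2}\norm{\cE}_p$.
\end{lem}

\begin{proof}
We have $\cP_t1=\cP_t^01=1$. The last assertion follows from the identity
\[
\cE_t=\bigl(1-(1-t^2)\cP_t\bigr)\cT\cP_t^0 .
\]

Let $f$ be supported in $B_t(y)$, with $\norm{f}_p=1$. Using a partition of unity on the scale $t$, we write $\cP_t^0f=\sum_ju_j$, where $u_j$ is supported in $B_t(x_j)$ and
\[
\norm{(1+t^2\cA^0)u_j}_p\lesssim e^{-c|x_j-y|/t}.
\]
Then $\cE_tf=\sum_jw_j$ with $w_j=\cE_t(1+t^2\cA^0)u_j$, and $\norm{w_j}_p\lesssim\norm{\cE_t}_pe^{-c|x_j-y|/t}$. The distribution $(1+t^2\cA)w_j=t^2(\cA^0-\cA)u_j$ vanishes outside $B_t(x_j)$. By Lemma~\ref{lem:Cacc}, the $L_p$-norm of $t\nabla w_j$ over $B_{4t}(x_j)\setminus B_{3t}(x_j)$ is thus $\lesssim\norm{w_j}_p$. Now we use \eqref{eq:cut} with a cutoff that vanishes on $B_{3t}(x_j)$ and equals $1$ outside $B_{4t}(x_j)$. Lemma~\ref{lem:decay} gives
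\[
\norm{w_j}_{p,B_t(x)}\lesssim e^{-c|x-x_j|/t}\norm{w_j}_p,
\]
and it remains to sum over $j$.
\end{proof}

\section{Corrector}

\subsection{Smoothing}
Fix a real even function $\varphi\in C_c^\infty(B_1(0))$ equal to $1$ on $B_{1/2}(0)$, and let $\Pi_h$ be the Fourier multiplier with symbol $\varphi(h\xi)$. We also fix an even non-negative $S\in C_c^\infty(B_{1/4}(0))$ with integral $1$ and let $\cS_h$ be the convolution with $h^{-d}S(\cdot/h)$. The symbol of $\cS_h$ is at least $1/2$ for $|\xi|\le4/h$.

A Schwartz function will be called \emph{$h$-smooth} if its spectrum lies in $\{|\xi|\le1/h\}$. If $U$ and $V$ are $h$-smooth, then
\begin{equation}\label{eq:band}
\norm{FU}_p\lesssim\av{F}_{p,h}\norm{U}_p,\qquad(FU,V)=((\Pi_{h/4}F)U,V).
\end{equation}
The inequality follows from \eqref{eq:prod} and Bernstein's inequality. The equality holds because the symbol of $\Pi_{h/4}$ is $1$ on $\{|\xi|\le2/h\}$. We also have, for $h\le1$ and $m=1,2$, the standard bounds
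\begin{gather}
\norm{(1-\Pi_h)U}_p\lesssim h\norm{\nabla U}_p,\qquad\norm{\Pi_hF}_\infty\lesssim\av{F}_{1,h},\label{eq:Pi1}\\
\Norm{\Pi_hF}_{-1}\lesssim h^{-1}\Norm{\Pi_hF}_{-2},\qquad
\Norm{(\Pi_h-\Pi_{2h})F}_{-m}\lesssim h^m\norm{(\Pi_h-\Pi_{2h})F}_\infty .\label{eq:Pi2}
\end{gather}
In particular,
\begin{equation}\label{eq:Pi3}
\Norm{\Pi_{h/4}F}_{-m}\lesssim\Norm{\Pi_hF}_{-m}+h^m\av{F}_{1,h}.
\end{equation}

\subsection{The cell problem}
For $t\in(0,1]$ and $1\le l\le d$, let $N_l^t$ be the $\C^{n\times n}$-valued solution of
\[
(\cA+t^{-2})N_l^t=\pd_k(A_{kl}-A^0_{kl})
\]
given by Lemma~\ref{lem:decay}, and put $G^t_{kl}=A_{kl}+A_{kj}\pd_jN^t_l-A^0_{kl}$. By uniqueness, $N_l^t=\cE_t(x_lI-t^2\pd_kA^0_{kl})$. Therefore \eqref{eq:local} and Lemmas~\ref{lem:decay} and~\ref{lem:Et} give
\begin{equation}\label{eq:Nt}
\av{N^t}_{p,t}\lesssim t\norm{\cE_t}_p,\qquad\av{\nabla N^t}_{p,t}\lesssim1 .
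\end{equation}

For upper bounds it is convenient not to solve the cell problem exactly. An \emph{approximate cell solution} is a triple $(N,G,Y)$ such that $N$, $\nabla N$, $G$ and $Y$ are uniformly locally in $L_p$ and
\begin{equation}\label{eq:cell}
A_{kl}+A_{kj}\pd_jN_l=A^0_{kl}+G_{kl}+Y_{kl},\qquad\pd_kG_{kl}=\lambda N_l,
\end{equation}
with $\lambda\in\{0,1\}$. We always take the same $\lambda$ for the adjoint problem. The \emph{exact} cell solution is $(N^1,G^1,0)$, with $\lambda=1$; this is the one used in \eqref{def:beta}. Since $\cA N=\Div(A-A^0-Y)-\lambda N$, Lemma~\ref{lem:Cacc} shows that
\begin{equation}\label{eq:gradN}
\av{\nabla N}_{p,h}+\av{G}_{p,h}\lesssim1+h^{-1}\av{N}_{p,h}+\av{Y}_{p,h},\qquad0<h\le1 .
\end{equation}

Two conditions on an approximate cell solution and a number $h\in(0,1]$ will occur. The first is
\begin{equation}\label{C1}
\av{N}_{p,h}+\av{Y}_{p,h}+\Norm{\Pi_hG\sym}_{-1}\le Mh,
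\end{equation}
and the second is
\begin{equation}\label{C2}
[N]_{p,h}+[N^+]_{p^+,h}+\av{Y}_{p,h}+\av{Y^+}_{p^+,h}+\Norm{\Pi_hG\sym}_{-2}\le Mh^2 .
\end{equation}

\subsection{Corrector}
The corrector is the operator
\[
\cK_h=N_l\pd_l\Pi_h\cR^0,
\]
which maps $L_p$ to $W_p^1$ by \eqref{eq:band}.

\begin{lem}\label{lem:K}
Let $h\in(0,1]$, $\nu=p\wedge p^+$ and $q\in(p,\infty)$. Let $r_j=2^jh$ for $0\le j\le J$, where $r_J\in(1/2,1]$. Then
\[
\norm{\cK_h}_p\lesssim\Bigl(\sum_{j=0}^J\bigl(r_j\av{N}_{p,r_j}\bigr)^\nu\Bigr)^{1/\nu}
\qquad\text{and}\qquad\norm{\cK_h}_p\lesssim[N]_{q,h}.
\]
\end{lem}

\begin{proof}
We have to estimate $\norm{N\Pi_hU}_p$ for a Schwartz function $U$ with $\norm{U}_{1,p}=1$. Write $\Pi_hU=\sum_jU_j$, where $U_j=(\Pi_{r_j}-\Pi_{2r_j})U$ for $j<J$ and $U_J=\Pi_{r_J}U$. By \eqref{eq:band}, $\norm{NU_j}_p\lesssim\av{N}_{p,r_j}\norm{U_j}_p$. The embedding $W_p^1\subset B^1_{p,\nu^+}$ says that the sequence $r_j^{-1}\norm{U_j}_p$ is bounded in $\ell_{\nu^+}$. H\"older's inequality gives the first estimate.

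Let $k_h$ be the kernel of $\Pi_h$, and put $V=(|k_h|*|N|^p)^{1/p}$. By Jensen's inequality, $\norm{N\Pi_hU}_p\lesssim\norm{VU}_p$ and $r\av{V}_{q,r}\lesssim[N]_{q,h}$ for all $r\le1$. By a partition of unity, we may assume that $U$ and $V$ are supported in a unit ball. If $p\ge d$, the second estimate follows from the H\"older and Sobolev inequalities. If $p<d$, we decrease $q$ so that $q\le d$ and use the Fefferman--Phong inequality \cite{ChF90}:
\[
\norm{VU}_p\lesssim\Bigl(\sup_{r>0}r\av{V}_{q,r}\Bigr)\norm{\nabla U}_p,\qquad1<p<q\le d.\qedhere
\]
\end{proof}

\section{Main results}

In the first three statements $N$, $G$ and $\cK_h$ refer to the exact cell solution, and $\beta_p$ is given by \eqref{def:beta}.

\begin{thm}\label{thm:Lp}
Let $p$ be admissible. If $\beta_p=0$, then $\cE=0$. Otherwise, with $h=1\wedge(2\beta_p)^{1/2}$,
\[
\norm{\cE-\cK_h-(\cK_h^+)^*}_p\lesssim\beta_p\lesssim\norm{\cE}_p ,
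\]
and consequently
\[
\norm{(\cA+1)^{-1}-(\cA^0+1)^{-1}}_p\asymp\beta_p+\norm{\cK_h+(\cK_h^+)^*}_p .
\]
The constants depend only on $d$, $n$, $p$, $\norm{A}_\infty$, the $C^{0,1}$-norm of $A^0$ and the constants in \eqref{hyp:A} and \eqref{hyp:A0}.
\end{thm}

The following bounds involve nothing but averages over balls.

\begin{cor}\label{cor:local}
If $p$ is admissible, then
\begin{equation}\label{eq:log}
\beta_p\lesssim\norm{\cE}_p\lesssim\beta_p(1+\lvert\ln\beta_p\rvert)^{1/(p\wedge p^+)}.
\end{equation}
If $q_0<p<q_1$ are admissible, then $\norm{\cE}_p\lesssim\beta_{q_0}+\beta_{q_1}$.
\end{cor}

Thus, for a family of operators satisfying our hypotheses uniformly, a given rate of convergence holds for all $p$ in an open interval if and only if $\beta_p$ has this rate for all $p$ in the interval.

The criterion for the approximation in $W_p^1$ is different.

\begin{thm}\label{thm:W}
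Let $p$ be admissible and $h\in(0,1]$. The estimates
\[
\norm{\cE-\cK_h}_{L_p\to W_p^1}\le M_1h
\qquad\text{and}\qquad
\av{N}_{p,h}+\Norm{\Pi_hG\sym}_{-1}\le M_2h
\]
are equivalent: each implies the other, with a constant that depends only on the given one and on the parameters listed in Theorem~\ref{thm:Lp}.
\end{thm}

Now let $A^0$ be constant, and let $\cA^\eps=-\Div A(x/\eps)\nabla$ for $\eps\in(0,1]$. We denote by $\mathscr P$ the interval of exponents for which the admissibility condition for $\cA$ holds uniformly in all $t>0$. It contains a neighborhood of $2$ if $\operatorname{Re}(A\nabla u,\nabla u)\ge c\norm{\nabla u}_2^2$ on $H^1$.

\begin{thm}\label{thm:dil}
Let $p\in\mathscr P$ and $s\in(0,2)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\norm{(\cA^\eps+1)^{-1}-(\cA^0+1)^{-1}}_p\le C\eps^s$ for some $C$ and all $\eps\in(0,1]$.
\item[(ii)] The equations $\Div A(I+\nabla\Lambda)=0$ and $\Div A^+(I+\nabla\Lambda^+)=0$ have solutions $\Lambda\in W^1_{p,\mathrm{loc}}(\R^d)$ and $\Lambda^+\in W^1_{p^+,\mathrm{loc}}(\R^d)$ such that, with $\Gamma=A(I+\nabla\Lambda)-A^0$,
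\[
\sup_{r\ge1}r^{s-1}\bigl(\osc_p(\Lambda;r)+\osc_{p^+}(\Lambda^+;r)+r\norm{\Pi_r\Gamma\sym}_\infty\bigr)<\infty .
\]
\end{enumerate}
If $s\le1$ and these conditions hold for one $p\in\mathscr P$, then they hold for all $p\in\mathscr P$.
\end{thm}

Finally, let $\Omega$ be a bounded $C^{1,1}$ domain. Let $\cA_\Omega$ and $\cA^0_\Omega$ be the operators with Dirichlet conditions, acting from $\mathring W_p^1(\Omega)$ to $W_p^{-1}(\Omega)$, and put $\cE_\Omega=(\cA_\Omega+1)^{-1}-(\cA_\Omega^0+1)^{-1}$.

\begin{thm}\label{thm:dom}
Let $p$ be admissible, and let $\cA_\Omega+1$ have a bounded inverse.
\begin{enumerate}
\item[(a)] If \eqref{C1} and its adjoint counterpart hold for some approximate cell solutions, then $\norm{\cE_\Omega}_p\lesssim h$.
\item[(b)] If $p=2$, then $\norm{\cE_\Omega}_2\lesssim\norm{\cE}_2^{2/3}$.
\end{enumerate}
Here the constants also depend on $\Omega$ and on the norm of the inverse. Furthermore:
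\begin{enumerate}
\item[(c)] If condition \textup{(i)} of Theorem~\ref{thm:dil} holds and the inverses of $\cA^\eps_\Omega+1$ are uniformly bounded, then, as $\eps\to0$, the norm $\norm{\cE_\Omega^\eps}_p$ is $O(\eps^s)$ for $s<1$ and $O(\eps\lvert\ln\eps\rvert)$ for $s=1$.
\end{enumerate}
\end{thm}

We show in the next section that the logarithm in \eqref{eq:log} (for $p=d=2$), the exponent $2/3$ in (b) and the logarithm in (c) are sharp.

\begin{rem}
The choice of the spectral parameter is immaterial. If $\mu$ is in both resolvent sets, then the difference of the resolvents at $\mu$ is obtained from $\cE$ by multiplying by $1+(\mu+1)(\cA-\mu)^{-1}$ on the left and by $1+(\mu+1)(\cA^0-\mu)^{-1}$ on the right, and these factors are invertible.
\end{rem}

\begin{rem}
Theorem~\ref{thm:dom} has no analog for the Neumann problem without further assumptions. Adding a constant skew-symmetric matrix to $A$ changes the conormal derivative but not the operator on $\R^d$. This also explains why only $G\sym$ enters our criteria.
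\end{rem}

\section{Examples}

\subsection{Locally periodic operators}
Consider the coefficient $A(x,x/\eps)$, where $A$ is Lipschitz in the first variable and periodic in the second, with periodicity cell $Q$. Suppose that \eqref{hyp:A} holds uniformly in $\eps$ and that the usual effective coefficient $A^0$ satisfies \eqref{hyp:A0}. As in \cite{Se20}, suppose that the periodic cell solution $\Lambda(x,\cdot)$ is bounded and Lipschitz in $x$ with values in $W_p^1(Q)$, and likewise for the adjoint problem. Then
\[
A_{kl}+A_{kj}\pd_{y_j}\Lambda_l-A_{kl}^0=\pd_{y_j}\sigma_{jkl},
\]
where $\sigma$ is periodic in $y$, skew-symmetric in $j,k$ and as regular as $\Lambda$. The Steklov mean $F^{(\eps)}(x)=\int_QF(x+\eps z,x/\eps)\,dz$ satisfies $\av{F^{(\eps)}}_{p,\eps}\lesssim\sup_x\norm{F(x,\cdot)}_{p,Q}$, see \cite[Section~5]{Se20}. It follows that $N=\eps\Lambda^{(\eps)}$ and $G_{kl}=\eps\pd_j\sigma^{(\eps)}_{jkl}$ satisfy \eqref{eq:cell} with $\lambda=0$ and $\av{Y}_{p,\eps}\lesssim\eps$. Thus \eqref{C1} holds with $h=\eps$. Lemma~\ref{lem:dirW} below and Theorem~\ref{thm:dom}(a) then give the known rate $\eps$ in the whole space and for the Dirichlet problem.

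\subsection{Layered media}\label{ss:layer}
Let $d=2$, $n=1$, $p=2$, $A^0=I$ and $A(y)=\operatorname{diag}(a(y_1),b(y_1))$, where $a$ and $b$ are positive and bounded together with their reciprocals. The proof of Theorem~\ref{thm:dil} constructs $\Lambda$ as a limit of the functions $N^t$, up to constants. Here $N_1^t$ depends only on $y_1$, and $N_2^t=0$. Then $\Gamma_{11}$ is constant, and (ii) forces it to vanish. Hence $\Lambda_1'=1/a-1$ and $\Gamma=\operatorname{diag}(0,b-1)$. We conclude that \eqref{intro:BS} holds if and only if the primitive of $1/a-1$ is in $\BMO(\R)$ and $\norm{\Pi_r(b-1)}_\infty=O(r^{-1})$.

For instance, let
\[
\frac1{a(y_1)}=1+\sum_{k\ge1}\alpha_k2^{-k}\cos(2^{-k}y_1),\qquad
b(y_1)=1+\sum_{k\ge1}\gamma_k2^{-k}\cos(2^{-k}y_1),
\]
with real coefficients satisfying $\sum_k2^{-k}(|\alpha_k|+|\gamma_k|)<1$. By the classical properties of lacunary series, \eqref{intro:BS} holds exactly when $\alpha\in\ell_2$ and $\gamma\in\ell_\infty$. The usual sufficient condition, that the cell solution and the potential of the flux be bounded, requires $\alpha,\gamma\in\ell_1$.

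\subsection{A small inclusion}
Let $d=2$, $n=1$, $p=2$, $A^0=I$ and $A=(1+\chi_B)I$, where $\chi_B$ is the characteristic function of $B=B_\eps(0)$ and $\eps$ is small. The energy estimate gives $\norm{\nabla N}_2\lesssim\eps$, so $\Xi=\chi_B(I+\nabla N)$ satisfies $\norm{\Xi}_2\lesssim\eps$ and $\norm{\Xi}_1\lesssim\eps^2$. We have $N=\cJ\Div\Xi$ and $G=\Xi+\nabla N$. Splitting the frequencies at $1/\eps$, we find that $r\av{N}_{2,r}\lesssim\norm{N}_2\lesssim\eps^2\lvert\ln\eps\rvert^{1/2}$. Since the kernel of $\cJ$ is in $\bmo(\R^2)$, we also have $\Norm{G}_{-2}\lesssim\norm{\Xi}_1$. Thus $\beta_2\lesssim\eps^2\lvert\ln\eps\rvert^{1/2}$.

On the other hand, let $u\in H^2$ be real, $f=(1-\Delta)u$ and $w=\cT u$. Testing the equation for $w$ with $w$ and with $u$, we get $2\norm{\nabla w}_{2,B}\le\norm{\nabla u}_{2,B}$ and
\[
-(\cE f,f)=(\nabla u+\nabla w,\nabla u)_B\ge\tfrac12\norm{\nabla u}_{2,B}^2 .
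\]
Choose $u=\zeta x_1\ln(\eps^2+|x|^2)$, where $\zeta$ is a fixed cutoff equal to $1$ near the origin. Then $\norm{f}_2^2\lesssim\lvert\ln\eps\rvert$ and $\norm{\nabla u}^2_{2,B}\gtrsim\eps^2\lvert\ln\eps\rvert^2$, whence $\norm{\cE}_2\gtrsim\eps^2\lvert\ln\eps\rvert$. So the upper bound in \eqref{eq:log} is attained, and the second term in \eqref{intro:main} cannot be omitted.

\subsection{The Dirichlet problem}
Let $d=n=1$, $p=2$, $\Omega=(0,1)$, $A^0=1$ and $A=1/(1+\psi')$, where $\psi$ is real and $|\psi'|\le1/2$. Put $L=\psi(1)-\psi(0)$ and $\varrho=\int_0^1x^2|\psi'|\,dx$. Let $u=\sin\pi x$ and $e=\cE_\Omega(u-u'')$. Then $A(u+e)'=u'+c+\int_0^xe$ with a constant $c$, so
\[
e(x)=\int_0^x\psi'u'+c\bigl(x+\psi(x)-\psi(0)\bigr)+O(\norm{e}_{2,\Omega}).
\]
For $x\in[1/2,1]$, the integral is $\pi L+O(\varrho)$ and $\psi(x)-\psi(0)=L+O(\varrho)$. Finding $c$ from $e(1)=0$, we see that $e(x)=\pi L(1-x)+O(L^2+\varrho+\norm{e}_{2,\Omega})$ on this interval. Therefore
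\[
|L|\lesssim\norm{\cE_\Omega}_2+L^2+\varrho .
\]
Now let $\psi=\eps\Lambda(\cdot/\eps)$. Theorem~\ref{thm:dil} applies with this $\Lambda$ and with $\Gamma=0$. If $\Lambda(y)=\frac14\ln(1+y^2)$, then $\norm{\cE}_2\lesssim\eps$, while $\norm{\cE_\Omega}_2\gtrsim\eps\lvert\ln\eps\rvert$ for small $\eps$. If $\Lambda\in C_c^\infty(\R)$ and $\Lambda(0)\ne0$, then $\norm{\cE}_2\lesssim\eps^{3/2}$, while $\norm{\cE_\Omega}_2\gtrsim\eps$. Hence parts (b) and (c) of Theorem~\ref{thm:dom} cannot be improved.

\section{Proof of the main results}

\subsection{The resolvent identity}
Let $(N,G,Y)$ be an approximate cell solution and $u$ a Schwartz function. We abbreviate $N_l\pd_lu$ to $N\nabla u$. By \eqref{eq:cell},
\begin{equation}\label{eq:ansatz}
(\cA+1)(u+N\nabla u)=(\cA^0+1)u-\cF_1u-\cF_2u,
\end{equation}
where
\[
\cF_1u=G\sym_{kl}\pd_{kl}u+\pd_k(A_{kj}N_l\pd_{jl}u),\qquad
\cF_2u=\pd_k(Y_{kl}\pd_lu)-(1-\lambda)N\nabla u .
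\]
Equivalently,
\begin{equation}\label{eq:resid}
\cT u-N\nabla u=\cR(\cF_1u+\cF_2u).
\end{equation}
For the exact cell solution, $\cF_2=0$.

We also need a relation between the original and the adjoint problems. Put $N_i'=(N_i^+)^*$, $G'_{ik}=(G^+_{ki})^*$ and $Y'_{ik}=(Y^+_{ki})^*$, so that
\begin{equation}\label{eq:cell+}
(\delta_{ij}+\pd_jN_i')A_{jk}=A^0_{ik}+G'_{ik}+Y'_{ik},\qquad\pd_kG'_{ik}=\lambda N_i' .
\end{equation}
Define the Wronskian
\[
\Theta_{ikl}=N_i'(A^0_{kl}+G_{kl})-(A^0_{ik}+G'_{ik})N_l .
\]
We expand the product $(\delta_{ij}+\pd_jN'_i)A_{jk}(\delta_{kl}+\pd_kN_l)$ once by \eqref{eq:cell} and once by \eqref{eq:cell+}. Comparing the results and using the product rule, in which the two terms $\lambda N_i'N_l$ cancel, we obtain
\begin{equation}\label{eq:Wr}
\pd_k\Theta_{ikl}=G'_{il}-G_{il}+Z_{il},
\end{equation}
where
\[
Z_{il}=Y'_{ik}(\delta_{kl}+\pd_kN_l)-(\delta_{ik}+\pd_kN_i')Y_{kl}+N_i'\pd_kA^0_{kl}-(\pd_kA^0_{ik})N_l .
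\]
Together with \eqref{eq:cell} and \eqref{eq:cell+}, this implies
\begin{equation}\label{eq:cancel}
\pd_{kl}G\sym_{kl}=\lambda\pd_lN_l,\qquad
2\pd_kG\sym_{ki}+\pd_{kl}\Theta_{ikl}=\lambda(N_i+N_i')+\pd_lZ_{il}.
\end{equation}

\subsection{Direct estimates}

\begin{lem}\label{lem:dirW}
Suppose that \eqref{C1} holds. Then, for every $h$-smooth $u$,
\begin{equation}\label{eq:dirW}
\norm{\cF_1u}_{-1,p}+\norm{\cT u-N\nabla u}_{1,p}\lesssim h\norm{u}_{2,p}.
\end{equation}
Moreover, $\norm{\cE-\cK_h}_{L_p\to W_p^1}\lesssim h$.
\end{lem}

\begin{proof}
By \eqref{eq:band}, the $W_p^{-1}$-norms of $\cF_2u$ and of the second term of $\cF_1u$ are $\lesssim h\norm{u}_{2,p}$. For the first term, take a Schwartz function $V$ and put $X=\Pi_{h/4}G\sym$. By \eqref{eq:band},
\begin{equation}\label{eq:split}
(G\sym_{kl}\pd_{kl}u,V)=(X_{kl}\pd_{kl}u,\Pi_hV)+(G\sym_{kl}\pd_{kl}u,(1-\Pi_h)V).
\end{equation}
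We have $\av{G}_{p,h}\lesssim1$ by \eqref{eq:gradN}. Hence, by \eqref{eq:band} and \eqref{eq:Pi1}, the last pairing is $O(h\norm{u}_{2,p}\norm{V}_{1,p^+})$. Next, $\Norm{X}_{-1}\lesssim h$ by \eqref{eq:Pi3}, and $\Norm{\pd_{kl}X_{kl}}_{-2}\lesssim\norm{\Pi_{h/4}N}_\infty\lesssim h$ by the first identity in \eqref{eq:cancel}. Lemma~\ref{lem:forms}(c) then gives the same bound for the other pairing. Now \eqref{eq:dirW} follows from \eqref{eq:resid} and \eqref{hyp:A}.

For an arbitrary Schwartz function $u$,
\[
(\cE-\cK_h)(\cA^0+1)u=(\cT-N\nabla)\Pi_hu+\cT(1-\Pi_h)u .
\]
The last assertion follows from \eqref{eq:dirW}, \eqref{eq:T} and \eqref{eq:Pi1} by density.
\end{proof}

\begin{lem}\label{lem:dirL}
If \eqref{C2} holds, then $\norm{\cE-\cK_h-(\cK_h^+)^*}_p\lesssim h^2$.
\end{lem}

\begin{proof}
We first collect the bounds on the coefficients. By \eqref{C2}, $\av{N}_{p,h}\lesssim h$. Then \eqref{eq:gradN} and \eqref{eq:radii} give $\av{\nabla N}_{p,r}+\av{G}_{p,r}\lesssim1$ for all $r\ge h$, and the same is true for the adjoint problem. By H\"older's inequality, $[F]_{1,h}\lesssim h^2$ for each of the functions
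\[
F=N,\quad N',\quad N'\nabla A^0,\quad\Theta,\quad Z .
\]
Hence, by \eqref{eq:Morrey}, \eqref{C2} and \eqref{eq:Pi3},
\begin{equation}\label{eq:coef}
\Norm{\Pi_hF}_{-1}+\Norm{\Pi_{h/4}F}_{-1}+\Norm{\Pi_{h/4}G\sym}_{-2}\lesssim h^2 .
\end{equation}
From \eqref{eq:Wr} we see that $\Norm{\Pi_h(G^+)\sym}_{-2}\lesssim h^2$ as well. In view of \eqref{eq:Pi2}, condition \eqref{C1} and its adjoint counterpart hold, and so Lemma~\ref{lem:dirW} applies to both problems.

Let $u$ and $v$ be Schwartz functions with $\norm{u}_{2,p}\lesssim1$ and $\norm{v}_{2,p^+}\lesssim1$. Put $f=(\cA^0+1)u$, $g=((\cA^0)^++1)v$ and $\fa(u,v)=(A^0\nabla u,\nabla v)+(u,v)$. Then
\[
(\cE f,g)=\fa(\cT u,v)=\fa(u,\cT^+v).
\]
We claim that, if $u$ and $v$ are $h$-smooth, then
\begin{equation}\label{eq:core}
\fa(\cT u,v)-\fa(N\nabla u,v)-\fa(u,N^+\nabla v)=O(h^2).
\end{equation}

By \eqref{eq:resid}, the first two terms add up to $(\cF_1u+\cF_2u,\cR^+g)$. We have $\norm{\cF_2u}_{-1,p}\lesssim h^2$. For the term with $Y$ this is clear from \eqref{eq:band}. For $N\nabla u$ we split the test function as in \eqref{eq:split}, and use Lemma~\ref{lem:forms}(a) with \eqref{eq:coef} for one part and the bound $\av{N}_{p,h}\lesssim h$ for the other. Next, by Lemma~\ref{lem:dirW}, $\norm{\cF_1u}_{-1,p}\lesssim h$ and $\norm{\cR^+g-v-N^+\nabla v}_{1,p^+}\lesssim h$. Thus
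\[
\fa(\cT u-N\nabla u,v)=(\cF_1u,v+N^+\nabla v)+O(h^2).
\]
Using \eqref{eq:cell+}, we write the pairing on the right as
\begin{multline*}
(G\sym_{kl}\pd_{kl}u,v)+(\Theta_{ikl}\pd_{kl}u,\pd_iv)-(A^0_{kl}\pd_{kl}u,N^+\nabla v)\\
-(N_l\pd_{kl}u,Y^+_{ki}\pd_iv)-(A_{kj}N_l\pd_{jl}u,N_i^+\pd_{ki}v).
\end{multline*}
The last two terms are $O(h^2)$ by \eqref{eq:band}. In the first two, \eqref{eq:band} allows us to apply $\Pi_{h/4}$ to the coefficients. Lemma~\ref{lem:forms}(d), together with \eqref{eq:cancel} and \eqref{eq:coef}, then shows that their sum is $O(h^2)$. The third term equals
\[
(f,N^+\nabla v)-(N_i'u,\pd_iv)+(N_i'(\pd_kA^0_{kl})\pd_lu,\pd_iv),
\]
which is $\fa(u,N^+\nabla v)+O(h^2)$ by \eqref{eq:band}, \eqref{eq:coef} and Lemma~\ref{lem:forms}(a). This proves \eqref{eq:core}.

In the general case, put $u_0=\Pi_hu$, $u_1=u-u_0$, $v_0=\Pi_hv$ and $v_1=v-v_0$, so that $\norm{u_1}_{1,p}+\norm{v_1}_{1,p^+}\lesssim h$. Then
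\begin{align*}
((\cE-\cK_h-(\cK_h^+)^*)f,g)
&=\fa(\cT u_0,v_0)-\fa(N\nabla u_0,v_0)-\fa(u_0,N^+\nabla v_0)\\
&\quad+\fa(\cT u_0-N\nabla u_0,v_1)+\fa(u_1,\cT^+v_0-N^+\nabla v_0)\\
&\quad+\fa(\cT u_1,v_1).
\end{align*}
The three lines are $O(h^2)$ by \eqref{eq:core}, \eqref{eq:dirW} and \eqref{eq:T}, respectively. Such $f$ and $g$ are dense in $L_p$ and $L_{p^+}$, and the lemma follows.
\end{proof}

\subsection{Inverse estimates}
In this subsection $N=N^1$ and $G=G^1$. We begin with a comparison of two scales.

\begin{lem}\label{lem:step}
Let $0<t\le\tau\le1$ and $\kappa\in(0,1)$, and put $\gamma=\norm{\cE_t}_p\,(t+\osc_p(N^\tau;t))$. Then, with constants independent of $\kappa$,
\[
\av{N^\tau}_{p,\kappa t}\lesssim\av{N^\tau}_{p,t}+\kappa^{-d}\gamma,\qquad
\osc_p(N^\tau;\kappa t)\lesssim\kappa\osc_p(N^\tau;t)+\kappa^{-d}\gamma .
\]
\end{lem}

\begin{proof}
With $\theta=1-t^2/\tau^2$, the equations for $N^t$ and $N^\tau$ give
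\begin{equation}\label{eq:two}
N^\tau=N^t+\theta\cP_tN^\tau .
\end{equation}
Thus $N^\tau=\Psi+\theta\cP_t^0N^\tau$, where $\Psi=N^t+\theta\cE_tN^\tau$. By \eqref{eq:Nt}, \eqref{eq:local} and Lemma~\ref{lem:Et}, $\av{\Psi}_{p,t}\lesssim\gamma$. Iterating, we obtain
\[
N^\tau=\sum_{j=0}^d(\theta\cP_t^0)^j\Psi+(\theta\cP_t^0)^{d+1}N^\tau .
\]
We estimate the sum by \eqref{eq:local} and \eqref{eq:radii}, and the last term by \eqref{eq:smooth}.
\end{proof}

To estimate the flux error we use the following test functions. Let $B$ be a ball of radius $r\le1$; after a translation, we assume that it is centered at the origin. Fix indices $k,l$, a unit vector $\xi\in\C^n$ and a function $\zeta\in C_c^\infty(B_5(0))$ equal to $1$ on $B_4(0)$, and put
\[
u_B(x)=\tfrac12\zeta(x/r)x_kx_l\xi,\qquad w_B=\cT u_B-N\nabla u_B .
\]
Then $|\nabla^ju_B|\lesssim r^{2-j}$, and \eqref{eq:resid} shows that
\begin{equation}\label{eq:wB}
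(\cA+1)w_B=G\sym_{kl}\xi+\Div\Phi\quad\text{in }4B,\qquad\text{where }|\Phi|\lesssim|N| .
\end{equation}

\begin{lem}\label{lem:invL}
If $h\in(0,1]$ and $\norm{\cE}_p\le h^2$, then $\omega_p(h)\lesssim h^2$.
\end{lem}

\begin{proof}
Put $m(t)=t\av{N}_{p,t}$. By \eqref{eq:Nt}, $m(1)\lesssim h^2$. Since $\norm{\cE_t}_p\lesssim h^2/t^2$, Lemma~\ref{lem:step} with $\tau=1$ gives
\[
m(\kappa t)\le(C\kappa+C_\kappa h^2/t^2)\,m(t)+C_\kappa h^2 .
\]
We choose $\kappa$, and then $C_0\ge1$, so that the factor in front of $m(t)$ is at most $1/2$ for $t\ge C_0h$. By induction, $m(\kappa^j)\lesssim h^2$ for all $j$ up to and including the first one with $\kappa^j<C_0h$. By \eqref{eq:radii}, the same bound holds at every radius in $[h,1]$. Since $\cE^+=\cE^*$, the argument applies to the adjoint problem too. Taking \eqref{eq:gradN} into account, we have
\begin{equation}\label{eq:invN}
\begin{gathered}
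[N]_{p,h}+[N^+]_{p^+,h}\lesssim h^2,\\
\av{G}_{p,h}+\av{G^+}_{p^+,h}+\av{\nabla N^+}_{p^+,h}\lesssim1 .
\end{gathered}
\end{equation}

Now let $B$ have radius $r\in[h,1]$. By \eqref{eq:T} and \eqref{eq:invN},
\[
\norm{w_B}_p\lesssim h^2r^{d/p},\qquad\norm{\Phi}_{p,4B}\lesssim h^2r^{d/p-1}.
\]
Applying Lemma~\ref{lem:Cacc} to \eqref{eq:wB} on balls of radius $h$ and summing, we get
\[
\norm{\nabla w_B}_{p,2B}\lesssim hr^{d/p}.
\]
Fix a finite $q>\max\{d,p^+\}$, and let $\eta\in C_c^\infty(B)^n$ with $\norm{\nabla^2\eta}_q=r^{d/q}$. The function $v=\cS_h\eta$ is supported in $2B$, and
\[
\norm{\nabla v}_\infty\lesssim r,\qquad\norm{v}_{2,p^+}\lesssim r^{d/p^+},\qquad
\norm{F\nabla^2v}_{p^+}\lesssim\av{F}_{p^+,h}r^{d/p^+},
\]
the last by \eqref{eq:prod}. We test \eqref{eq:wB} with $\psi=v+N^+\nabla v$ and use the adjoint form of \eqref{eq:ansatz}:
\begin{multline*}
(G\sym_{kl}\xi,v)=(w_B,((\cA^0)^++1)v-G^+_{ij}\pd_{ij}v)+(\pd_mw_B,A^+_{mj}N_i^+\pd_{ji}v)\\
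+(\Phi,\nabla\psi)-(G\sym_{kl}\xi,N^+\nabla v).
\end{multline*}
By \eqref{eq:invN}, $\av{N^+}_{p^+,h}\lesssim h$, $\norm{\nabla\psi}_{p^+}\lesssim r^{1+d/p^+}$ and $\norm{N^+\nabla v}_{p^+}\lesssim h^2r^{d/p^+}$. So each of the four terms on the right is $O(h^2r^d)$, that is,
\[
|(G\sym_{kl}\xi,\cS_h\eta)|\lesssim h^2r^{d/q^+}\norm{\nabla^2\eta}_q .
\]
Lemma~\ref{lem:test} yields $\Norm{\Pi_tG\sym}_{-2}\lesssim h^2$ for $t\in[h,1]$, which completes the proof.
\end{proof}

\begin{lem}\label{lem:invW}
If $h\in(0,1]$ and $\norm{\cE-\cK_h}_{L_p\to W_p^1}\le Mh$, then
\[
\av{N}_{p,h}+\Norm{\Pi_hG\sym}_{-1}\lesssim h .
\]
\end{lem}

\begin{proof}
The hypothesis says that
\begin{equation}\label{eq:hypW}
\norm{\cT u-N\nabla\Pi_hu}_{1,p}\lesssim h\norm{u}_{2,p}.
\end{equation}
Take a Schwartz function $\phi$ with spectrum in $B_{1/2}(0)$ and with $\phi\ge1$ on $B_1(0)$. Fix $x_0\in\R^d$, a unit vector $\xi\in\C^n$ and an index $m$, over which we do not sum. Put $y=(x-x_0)/h$ and $u_j=y_m^j\phi(y)\xi$ for $j=0,1,2$. Then $\Pi_hu_j=u_j$, so \eqref{eq:hypW} and \eqref{eq:T} show that the operator $\cD u=\pd_m(N\nabla u)$ satisfies $\norm{\cD u_j}_p\lesssim h^{d/p-1}$. Its double commutator with $y_m$ is $2h^{-2}N_m$:
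\[
\cD u_2-2y_m\cD u_1+y_m^2\cD u_0=2h^{-2}N_mu_0 .
\]
Taking the $L_p$-norm over $B_h(x_0)$, we find that $\av{N}_{p,h}\lesssim h$. By \eqref{eq:gradN}, we then have $\av{\nabla N}_{p,h}+\av{G}_{p,h}\lesssim1$.

Let $B$ have radius $r\in[h,1]$. By \eqref{eq:Pi1}, the function $U=(1-\Pi_h)\nabla u_B$ satisfies $h^j\norm{\nabla^jU}_p\lesssim hr^{d/p}$ for $j\le d+1$. Hence $\norm{NU}_{1,p}\lesssim hr^{d/p}$ by \eqref{eq:prod}, and \eqref{eq:hypW} gives $\norm{w_B}_{1,p}\lesssim hr^{d/p}$. Testing \eqref{eq:wB} with $\cS_h\eta$, where $\eta\in C_c^\infty(B)^n$, we obtain
\[
|(G\sym_{kl}\xi,\cS_h\eta)|\lesssim hr^{d/p}\norm{\nabla\eta}_{p^+}.
\]
It remains to apply Lemma~\ref{lem:test} with $m=1$ and $q=p^+$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
By \eqref{eq:Nt}, $\beta_p\le1+\omega_p(1)\lesssim1$. Together with Lemma~\ref{lem:invL}, this gives $\beta_p\lesssim\norm{\cE}_p$.

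The function $\omega_p$ is non-increasing. If $\beta_p=0$, it vanishes identically. Then $N=N^+=0$, and Lemma~\ref{lem:dirL} with $h\to0$ gives $\cE=0$. If $\beta_p>0$, there is $h'\le1$ with $h'^2+\omega_p(h')\le2\beta_p$. Then $h'\le h$, so $\omega_p(h)\le2\beta_p\asymp h^2$. Thus \eqref{C2} holds for the exact cell solution, and Lemma~\ref{lem:dirL} gives the remaining inequality. The two-sided estimate follows by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
The bound \eqref{eq:log} comes from Theorem~\ref{thm:Lp} and the first estimate of Lemma~\ref{lem:K}, in which $J\lesssim1+\lvert\ln\beta_p\rvert$. For the other assertion, we may assume that $\beta=\beta_{q_0}+\beta_{q_1}>0$. With $h=1\wedge(2\beta)^{1/2}$ we have, as above,
\[
[N]_{q_1,h}+[N^+]_{q_0^+,h}+\Norm{\Pi_hG\sym}_{-2}\lesssim h^2 .
\]
Since $q_1>p$ and $q_0^+>p^+$, Lemma~\ref{lem:dirL} and the second estimate of Lemma~\ref{lem:K} yield $\norm{\cE}_p\lesssim h^2$.
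\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Combine Lemmas~\ref{lem:dirW} and~\ref{lem:invW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dil}]
Here the constants may also depend on $s$ and on the bound assumed in (i) or (ii). By scaling, Lemmas~\ref{lem:decay}, \ref{lem:Et} (locality) and~\ref{lem:step} and the estimates \eqref{eq:Nt} now hold for $\cA$ on all scales. The norm in (i) equals $\norm{\cE_{1/\eps}}_p$, and the flux error of the exact cell solution for $\cA^\eps$ is $G^{1/\eps}(\cdot/\eps)$.

Assume (i), so that $\norm{\cE_t}_p\lesssim t^{-s}$ for $t\ge1$. For $1\le t\le\tau$, put $m(t)=t^{s-1}\osc_p(N^\tau;t)$. Then $m(\tau)\lesssim1$ by \eqref{eq:Nt}, and Lemma~\ref{lem:step} gives
\[
m(\kappa t)\le(C\kappa^s+C_\kappa t^{-s})\,m(t)+C_\kappa .
\]
The iteration used in Lemma~\ref{lem:invL} shows that $m\lesssim1$ on $[1,\tau]$. With \eqref{eq:two} and the locality of $t\nabla\cP_t$, this yields
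\begin{equation}\label{eq:tau}
\osc_p(N^\tau;t)\lesssim t^{1-s},\qquad\av{\nabla N^\tau-\nabla N^t}_{p,t}\lesssim t^{-s},\qquad1\le t\le\tau .
\end{equation}
In particular, $\av{\nabla N^\tau}_{p,1}\lesssim1$. Since $\av{N^\tau}_{p,\tau}\lesssim\tau$, it follows that $\av{N^\tau}_{p,1}\lesssim\tau$, and so $\tau^{-2}N^\tau\to0$ locally as $\tau\to\infty$. Along a sequence, and after subtracting constants, $N^\tau$ therefore converges weakly in $W^1_{p,\mathrm{loc}}$ to a solution $\Lambda$ of $\Div A(I+\nabla\Lambda)=0$. By \eqref{eq:tau},
\[
\osc_p(\Lambda;t)\lesssim t^{1-s},\qquad\av{\Gamma-G^t}_{p,t}\lesssim t^{-s},\qquad t\ge1 .
\]
The same construction gives $\Lambda^+$. For any pair of operators, Theorem~\ref{thm:Lp} implies
\[
\norm{\Pi_1G\sym}_\infty\lesssim\Norm{\Pi_1G\sym}_{-2}\le\beta_p\lesssim\norm{\cE}_p .
\]
Applying this to $\cA^\eps$ with $\eps=1/t$, we get $\norm{\Pi_t(G^t)\sym}_\infty\lesssim t^{-s}$. Hence $\norm{\Pi_t\Gamma\sym}_\infty\lesssim t^{-s}$, and (ii) is proved.

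Assume (ii). Let $\Lambda_\eps=\eps\Lambda(\cdot/\eps)$, so that $\osc_p(\Lambda_\eps;r)\lesssim\eps^sr^{1-s}$ for $r\ge\eps$. The triple
\[
N=\Lambda_\eps-\cS_1\Lambda_\eps,\qquad G=\Gamma(\cdot/\eps),\qquad Y=-A(\cdot/\eps)\nabla\cS_1\Lambda_\eps
\]
satisfies \eqref{eq:cell} for $\cA^\eps$ with $\lambda=0$, and $\nabla\Lambda$ is uniformly locally in $L_p$ by Lemma~\ref{lem:Cacc}. We telescope $\cS_r\Lambda_\eps$ and $\Pi_rG\sym$ over dyadic scales, using \eqref{eq:Pi2} for the latter. For $\eps\le r\le1$ and $m=1,2$ this gives
\begin{equation}\label{eq:dil}
\norm{Y}_\infty\lesssim\eps^s,\qquad
\av{N}_{p,r}\lesssim\eps^s\!\int_r^2\!\rho^{-s}\,d\rho,\qquad
\Norm{\Pi_rG\sym}_{-m}\lesssim\eps^s\!\int_r^2\!\rho^{m-1-s}\,d\rho .
\end{equation}
The first two bounds also hold for the adjoint problem. Since $s<2$, condition \eqref{C2} is satisfied with $h=\eps^{s/2}\ge\eps$, and $\sum_jr_j\av{N}_{p,r_j}\lesssim\eps^s$ in Lemma~\ref{lem:K}. Now (i) follows from Lemmas~\ref{lem:dirL} and~\ref{lem:K}.

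Finally, let $s\le1$, and let (ii) hold for $p$. It suffices to prove that $\Lambda\in W^1_{q,\mathrm{loc}}$ and $\osc_q(\Lambda;r)\lesssim r^{1-s}$ for $q\in\mathscr P$, $q>p$. Indeed, smaller exponents are covered by H\"older's inequality, and $\Lambda^+$ is treated in the same way. By uniqueness, $\Lambda=N^1+\cP_1\Lambda$. Hence
\[
\av{\nabla\Lambda}_{q,1}\lesssim1+\osc_q(\Lambda;1),\qquad q\in\mathscr P .
\]
Alternating this with the Sobolev--Poincar\'e inequality, we see that $\av{\nabla\Lambda}_{q,1}<\infty$ for all $q\in\mathscr P$. So $\av{\Lambda-\cS_1\Lambda}_{q,1}<\infty$ and $\cS_1\Lambda$ is Lipschitz. Therefore $\osc_1(\cS_1\Lambda;r)\lesssim r^{1-s}$ for all $r>0$, and the John--Nirenberg inequality gives the same bound for $\osc_q(\cS_1\Lambda;r)$. Since $r^{1-s}\ge1$ for $r\ge1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Let $h\in(0,1]$, and let $\Sigma$ be the $h$-neighborhood of $\pd\Omega$. We use the inequality
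\begin{equation}\label{eq:layer}
\norm{U}_{p,\Sigma}\lesssim h^{1/p}\norm{U}_{1,p},
\end{equation}
see \cite[Lemma~A.1]{Se20}. Suppose that, for all $u\in W_p^2(\R^d)$,
\begin{equation}\label{eq:D}
\norm{\cT u}_p\lesssim h\norm{u}_{2,p},\qquad
h^{-1}\norm{\cT u}_{p,\Sigma}+\norm{\nabla\cT u}_{p,\Sigma}\lesssim h^{1/p}\norm{u}_{2,p},
\end{equation}
and that the adjoint counterpart holds as well. We show that $\norm{\cE_\Omega}_p\lesssim h$ by the duality argument of Griso \cite{Gri06}.

Let $\norm{f}_{p,\Omega}=\norm{g}_{p^+,\Omega}=1$. By elliptic regularity, $(\cA_\Omega^0+1)^{-1}f$ has an extension $u$ with $\norm{u}_{2,p}\lesssim1$. Then $(\cA_\Omega+1)^{-1}f=u+\cT u-b$, where $(\cA+1)b=0$ in $\Omega$ and $b=\cT u$ on $\pd\Omega$. Let $\rho$ be a cutoff supported in $\Sigma$, with $\rho=1$ on $\pd\Omega$ and $|\nabla\rho|\lesssim h^{-1}$. By \eqref{eq:D},
\[
\norm{b}_{1,p,\Omega}\lesssim\norm{\rho\cT u}_{1,p}\lesssim h^{1/p}.
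\]
Together with \eqref{eq:layer} and \eqref{eq:D}, this gives $\norm{(\cA_\Omega+1)^{-1}f}_{1,p,\Sigma\cap\Omega}\lesssim h^{1/p}$. In the same way, $v=(\cA_\Omega^++1)^{-1}g$ satisfies $\norm{v}_{1,p^+,\Sigma\cap\Omega}\lesssim h^{1/p^+}$. Testing the equation for $v$ with $b-\rho\cT u$, we get
\[
(b,g)_\Omega=(\rho\cT u,g-v)_\Omega-(A\nabla(\rho\cT u),\nabla v)_\Omega=O(h).
\]
Thus $\norm{\cE_\Omega f}_{p,\Omega}=\norm{\cT u-b}_{p,\Omega}\lesssim h$.

It remains to verify \eqref{eq:D}; let $\norm{u}_{2,p}=1$. In case (a), Lemma~\ref{lem:dirW} gives $\cT u=N\nabla\Pi_hu+w$ with $\norm{w}_{1,p}\lesssim h$. The first bound in \eqref{eq:D} follows from \eqref{eq:band}, and $w$ obeys the second by \eqref{eq:layer}. Let $\rho'$ be a cutoff, smooth on the scale $h$, that equals $1$ on $\Sigma$ and is supported in the $2h$-neighborhood of $\pd\Omega$. By \eqref{eq:layer} and Bernstein's inequality, $U=\rho'\nabla\Pi_hu$ satisfies $h^j\norm{\nabla^jU}_p\lesssim h^{1/p}$ for $j\le d+1$. Then \eqref{eq:prod} and \eqref{eq:gradN} give $h^{-1}\norm{NU}_p+\norm{\nabla(NU)}_p\lesssim h^{1/p}$, as required.

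In case (b), we may assume that $0<\norm{\cE}_2\le1$, and we take $h=\norm{\cE}_2^{2/3}$. Then $\norm{\cT u}_2\lesssim h^{3/2}$. Since $\cA\cT u=\Div(A-A^0)\nabla u-\cT u$, Lemma~\ref{lem:Cacc} on balls of radius $h$ and \eqref{eq:layer} give $\norm{\nabla\cT u}_{2,\Sigma}\lesssim h^{1/2}$.

In case (c), condition (i) of Theorem~\ref{thm:dil} also holds for the adjoint operators, so \eqref{eq:dil} is available for both problems. It implies \eqref{C1} with $h=\eps^s$ if $s<1$ and with $h=\eps(1+\lvert\ln\eps\rvert)$ if $s=1$. Now we apply (a).
\end{proof}

\appendix
\section{Estimates in $\bmo$}

\begin{lem}\label{lem:test}
Let $m\in\{1,2\}$, $q\in(1,\infty)$ and $h\in(0,1]$. Suppose that $\av{F}_{1,h}\le\beta h^{-m}$ and that
\[
|(F,\cS_h\eta)|\le\beta r^{d/q^+}\norm{\nabla^m\eta}_q
\]
for all balls $B$ of radius $r\in[h,1]$ and all $\eta\in C_c^\infty(B)$. Then $\Norm{\Pi_tF}_{-m}\lesssim\beta$ for $t\in[h/4,1]$. In particular, for any $F$ and such $t$,
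\begin{equation}\label{eq:Morrey}
\Norm{\Pi_tF}_{-1}\lesssim[F]_{1,h}.
\end{equation}
\end{lem}

\begin{proof}
The quotient of the symbols of $\Pi_t$ and $\cS_h$ is the symbol of a convolution whose kernel is bounded in $L_1$ uniformly in $t$ and $h$. So it is enough to estimate $b=\cJ^{m/2}\cS_hF$ in $\bmo$. Since $\norm{\cS_hF}_\infty\lesssim\beta h^{-m}$, Poincar\'e's inequality shows that the hypothesis holds, up to a constant, for $r<h$ as well.

We must prove that $|(b,a)|\lesssim\beta$ for every $a\in C_c^\infty(B)$ with $|a|\le r^{-d}$, where $B$ is a ball of radius $r\le1$ and $\int a=0$ if $r<1$. Let $B$ be centered at the origin, and put $\eta=\cJ^{m/2}a$, so that $(b,a)=(F,\cS_h\eta)$. By the Mikhlin theorem, $\norm{\nabla^m\eta}_q\lesssim r^{-d/q^+}$. The derivatives of order $i\ge1$ of the kernel of $\cJ^{m/2}$ are $O(|x|^{m-i-d}e^{-|x|/2})$, and the kernel itself is integrable and decays exponentially. Hence
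\[
|\nabla^j\eta(x)|\lesssim r(r+|x|)^{m-j-1-d}e^{-|x|/2}
\]
for all $x$ if $j<m$, and for $|x|\ge2r$ if $j=m$.

We split $\eta$ by a smooth partition of unity into a piece near $B$, pieces on dyadic annuli of radii $\rho$ between $r$ and $1$, and pieces on unit balls beyond that. By hypothesis, the first piece contributes $O(\beta)$, each annulus contributes $O(\beta r/\rho)$, and a unit ball centered at $x$ contributes $O(\beta e^{-|x|/2})$. The sum is $O(\beta)$.

To obtain \eqref{eq:Morrey}, take $m=1$ and $q>d$ and use the bound $\norm{\eta}_\infty\lesssim r^{1-d/q}\norm{\nabla\eta}_q$.
\end{proof}

Part (b) of the next lemma is a local form of an estimate in \cite{MV06}.

\begin{lem}\label{lem:forms}
Let $X$ and $\Theta$ be smooth and bounded together with all their derivatives. Let $U$, $V$, $u$ and $v$ be Schwartz functions of norm at most $1$ in $W_p^1$, $W_{p^+}^1$, $W_p^2$ and $W_{p^+}^2$, respectively. Then
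\begin{enumerate}
\item[(a)] $|(XU,V)|\lesssim\Norm{X}_{-1}$;
\item[(b)] $|(X_k\pd_kU,V)|\lesssim\Norm{X}_{-1}+\Norm{\pd_kX_k}_{-1}$;
\item[(c)] $|(X_{kl}\pd_{kl}u,V)|\lesssim\Norm{X}_{-1}+\Norm{\pd_{kl}X_{kl}}_{-2}$;
\item[(d)] if $X_{kl}=X_{lk}$, then
\begin{multline*}
|(X_{kl}\pd_{kl}u,v)+(\Theta_{ikl}\pd_{kl}u,\pd_iv)|\\
\lesssim\Norm{X}_{-2}+\Norm{\Theta}_{-1}+\Norm{\pd_{kl}X_{kl}}_{-2}
+\max_i\Norm{2\pd_kX_{ki}+\pd_{kl}\Theta_{ikl}}_{-2}.
\end{multline*}
\end{enumerate}
\end{lem}

\begin{proof}
The John--Nirenberg and Sobolev inequalities on unit cubes give, for $1<q<\infty$,
\begin{equation}\label{eq:mult}
\norm{bw}_q\lesssim\Norm{b}_0\norm{w}_{1,q}.
\end{equation}

(a) Write $X=\cJ X-\pd_j(\pd_j\cJ X)$, integrate by parts and use \eqref{eq:mult}.

(b) With $\sigma_{jk}=\pd_j\cJ X_k-\pd_k\cJ X_j$, we have $X_k=\cJ X_k-\pd_k\cJ\pd_jX_j-\pd_j\sigma_{jk}$. The first two terms are handled by \eqref{eq:mult}. Since $\sigma$ is skew-symmetric in $j,k$, the third contributes $(\sigma_{jk}\pd_kU,\pd_jV)$. This is a sum of integrals of the entries of $\sigma$ against Jacobians formed from the components of $U$ and $\bar V$. By \cite{CLMS93}, the norms of these Jacobians in the Hardy space are $\lesssim\norm{\nabla U}_p\norm{\nabla V}_{p^+}$. It remains to use the duality with $\BMO$ and the bound $\Norm{\sigma}_0\lesssim\Norm{X}_{-1}$.

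(c) Put $e_l=\cJ\pd_kX_{kl}$ and write $X_{kl}=(X_{kl}+\pd_ke_l)-\pd_ke_l$. The divergence of the first term in the index $k$ is $e_l$. The divergence of $\pd_ke_l$ in the index $l$ is $\pd_k\cJ\pd_{ij}X_{ij}$. We apply (b) with $U=\pd_lu$ to the first term and with $U=\pd_ku$ to the second.

(d) Put $b=\cJ X$, $c_l=\pd_jb_{jl}$, $e=\pd_lc_l$ and
\[
\tau_{ikl}=\pd_ib_{kl}-\pd_kb_{il}+\delta_{il}c_k-\delta_{kl}c_i .
\]
Then $\tau$ is skew-symmetric in $i,k$, and $(\pd_i\tau_{ikl})\pd_{kl}u=(\Delta b_{kl}-\delta_{kl}e)\pd_{kl}u$. Since $X=b-\Delta b$, integration by parts gives
\[
(X_{kl}\pd_{kl}u,v)=((b_{kl}-\delta_{kl}e)\pd_{kl}u,v)+(\tau_{ikl}\pd_{kl}u,\pd_iv).
\]
The first term on the right is estimated by \eqref{eq:mult}, because $\Norm{b}_0=\Norm{X}_{-2}$ and $\Norm{e}_0=\Norm{\pd_{kl}X_{kl}}_{-2}$. Next, $\Norm{\tau}_{-1}\lesssim\Norm{X}_{-2}$ and
\[
\pd_{kl}\tau_{ikl}=2\pd_ie-2\Delta c_i=2\pd_ie-2c_i+2\pd_kX_{ki}.
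\]
It remains to apply (c), for each $i$, to the coefficient $\tau_{ikl}+\Theta_{ikl}$ with $V=\pd_iv$.
\end{proof}

\end{document}
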